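# A short proof of the Galtchouk–Pergamenshchikov oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galtchouk and Pergamenshchikov proved a sharp oracle inequality for penalized selection among weighted least squares estimators in heteroscedastic regression. We prove it, with smaller constants, by completing one square and computing one second moment. The idea is to compare the selection criterion with a Mallows criterion built from the realized squared errors. The argument uses only two moments of the noise. The fourth moment enters afterwards, through the variance of a sample mean, to put the result in its original form.

## 1. Setting and results

Let $n\ge3$ be odd. We observe
$$
y_l=S(x_l)+e_l,\qquad e_l=\sigma_l\xi_l,\qquad x_l=l/n,\qquad 1\le l\le n.
$$
The $\xi_l$ are i.i.d. with mean $0$ and variance $1$. The sequence $(\sigma_l)$ is positive, possibly random, and independent of $(\xi_l)$. It satisfies $\sigma_l^2\le\sigma_*$ for a constant $\sigma_*$.

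Let $\phi_1=1$, $\phi_{2k}(x)=\sqrt2\cos 2\pi kx$ and $\phi_{2k+1}(x)=\sqrt2\sin 2\pi kx$. Then $\phi_1,\dots,\phi_n$ are orthonormal for $(g,h)_n=n^{-1}\sum_l g(x_l)h(x_l)$. The risk of an estimator is $\mathcal R(\hat S)=\mathbb E\|\hat S-S\|_n^2$.

For $\lambda$ in a finite set $\Lambda\subset[0,1]^n$, put
$$
\hat S_\lambda=\sum_{j=1}^n\lambda_j\hat\theta_j\phi_j,\qquad 
\hat\theta_j=\frac1n\sum_l y_l\phi_j(x_l),\qquad 
t_i(\lambda)=\sum_{j=1}^n\lambda_j^i\quad(i=1,2).
$$
Let $\hat\varsigma$ be any estimator of $\varsigma=n^{-1}\sum_l\sigma_l^2$. The selected estimator is $\hat S_*=\hat S_{\hat\lambda}$, where $\hat\lambda$ is a measurable minimizer over $\Lambda$ of
$$
J(\lambda)=\sum_j\lambda_j^2\hat\theta_j^2-2\sum_j\lambda_j\Big(\hat\theta_j^2-\frac{\hat\varsigma}n\Big)+\rho\,\frac{\hat\varsigma\,t_2(\lambda)}n .
$$
The bounds involve
$$
\nu=\#\Lambda,\qquad v=\max_{\lambda\in\Lambda}t_1(\lambda),\qquad 
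u_i=\max_{\lambda\in\Lambda}\max_{l}\Big|\sum_j\lambda_j^i\big(\phi_j(x_l)^2-1\big)\Big|.
$$

### The known theorem

**Theorem A** (Galtchouk and Pergamenshchikov [1, Theorem 2.1]; see also [2]). *Suppose that $\bar\xi=(\mathbb E\xi_1^4-1)^{1/2}<\infty$ and $0<\rho<1/3$. Then*
$$
\mathcal R(\hat S_*)\le\frac{1+3\rho-2\rho^2}{1-3\rho}\min_{\lambda\in\Lambda}\mathcal R(\hat S_\lambda)
+\frac1n\Big(\Psi+\frac{4(1-\rho^2)}{1-3\rho}\,v\,\mathbb E|\hat\varsigma-\varsigma|\Big),
$$
*where*
$$
\Psi=\sigma_*\frac{\rho(1-\rho)\Upsilon+2\nu+2\rho^2(1-\rho)u_2}{\rho(1-3\rho)},\qquad
\Upsilon=\frac{16\nu}\rho+4u_1\Big(1+\frac{\nu\bar\xi}{\sqrt n}\Big)+\frac{4\nu v\bar\xi}{\sqrt n}.
$$

The case of known variances is $\hat\varsigma=\varsigma$. In [1], $u_i$ is replaced by a supremum over all $x\in[0,1]$. In [2], $\bar\xi$ is replaced by $(\mathbb E\xi_1^4)^{1/2}$. The statement above implies both versions.

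### What is new

Define the *realized noise level*
$$
\tau=\frac1n\sum_l e_l^2 .
$$

**Theorem 1.** *For $0<\rho<1$, with no assumption on moments beyond the second,*
$$
\begin{aligned}
(1-\rho)\,\mathcal R(\hat S_*)\le{}&(1+\rho)\min_{\lambda\in\Lambda}\mathcal R(\hat S_\lambda)
+\frac{\sigma_*}n\Big(\frac{2\nu}\rho+4u_1+2\rho u_2\Big)\\
&+\frac vn\,\mathbb E\big(2|\hat\varsigma-\tau|+\rho|\hat\varsigma-\varsigma|\big).
\end{aligned}
$$

Section 2 proves Theorem 1 from scratch, and Section 3 deduces Theorem A in a few lines. The leading constant improves from $1+6\rho+O(\rho^2)$ to $1+2\rho+O(\rho^2)$. The coefficient of $\nu\sigma_*/(n\rho)$ improves from $18+O(\rho)$ to $2+O(\rho)$.

Section 4 is not needed for Theorem A. It shows that the application to Sobolev classes in [1] also keeps a remainder of order $n^{-1+o(1)}$ when the noise has only a finite variance.

### Comparison with earlier proofs

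The only proof of Theorem A that I know is the one in [1, 2]. It expands the difference between the losses at $\hat\lambda$ and at a fixed $\lambda$. It then controls four random maxima over $\Lambda$: one for the diagonal part of a quadratic form, one for its off-diagonal part, and two for linear forms. It closes by bounding $\|\hat S_{\hat\lambda}-\hat S_\lambda\|_n^2$ by the two losses, and it relies on four estimates proved in an appendix. Konev and Pergamenshchikov [3] use the same scheme for semimartingale noise under abstract moment conditions, and obtain the same leading constant.

Two changes remove most of this work.

1. We compare the loss with a criterion at the *same* $\lambda$. Differences of estimators never appear, and the linear and off-diagonal terms combine into one variable whose second moment is at most a constant times the risk.
2. That criterion has $e_l^2$ in place of $\sigma_l^2$ in its Mallows term. The diagonal of the quadratic form therefore cancels exactly, and needs neither a maximal inequality nor a fourth moment.

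The individual tools are classical. Unbiased risk estimation goes back to Mallows [4], and its heteroscedastic form is studied by Andrews [5]. Replacing variances by squared errors is familiar from White [6]. Giving up a fraction of the risk to absorb fluctuations is the shifting device of Baraud [7] and Wegkamp [8]. Bounding a maximum by a sum of normalized squares is already done in [1].

Related oracle inequalities are known for Gaussian noise [9, 10], and for averages of projection estimators under homoscedastic noise with four moments [11]. They do not contain Theorem A, and we do not use them.

## 2. Proof of Theorem 1

It suffices to prove the bound with the minimum replaced by the risk at an arbitrary fixed $\lambda$. We may do this conditionally on $(\sigma_l)$ and then integrate. So we treat the $\sigma_l$ as constants.

Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product on $\mathbb R^n$. Let $f=(S(x_l))_l$, so that $y=f+e$. The vector of values of $\hat S_\lambda$ is $Hy$, where $H=H(\lambda)$ has entries
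$$
H_{kl}=\frac1n\sum_j\lambda_j\phi_j(x_k)\phi_j(x_l).
$$
This matrix is symmetric, with eigenvectors $(\phi_j(x_l))_l$ and eigenvalues $\lambda_j\in[0,1]$. The definitions of $J$ and $u_i$ give
$$
nJ=|y-Hy|^2-|y|^2+\hat\varsigma\,(2t_1+\rho t_2),\qquad 
\big|n(H^i)_{ll}-t_i\big|\le u_i . \tag{1}
$$
With $b=f-Hf$, the loss, variance and risk of $\hat S_\lambda$, each multiplied by $n$, are
$$
L=|He-b|^2,\qquad V=\mathbb E|He|^2=\sum_l(H^2)_{ll}\sigma_l^2,\qquad R=\mathbb EL=|b|^2+V.
$$
For $0<\varepsilon<1$, define the comparison criterion
$$
C_\varepsilon=|y-Hy|^2-|e|^2+2\sum_lH_{ll}e_l^2+\varepsilon V .
$$
All these quantities are functions of $\lambda$.

**Lemma.** *For every fixed $\lambda\in\Lambda$ and every $\Lambda$-valued random variable $\mu$,*
$$
\mathbb E\,C_\varepsilon(\lambda)\le(1+\varepsilon)R(\lambda),\qquad
(1-\varepsilon)\,\mathbb EL(\mu)\le\mathbb E\,C_\varepsilon(\mu)+\frac{2\nu\sigma_*}\varepsilon .
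$$

*Proof.* Put $Q=\sum_{k\ne l}H_{kl}e_ke_l$. Expanding the squared norm of $y-Hy=e-(He-b)$ gives
$$
C_\varepsilon=L+2\langle b,e\rangle-2Q+\varepsilon V .
$$
Hence $\mathbb E\,C_\varepsilon=R+\varepsilon V$, which proves the first claim.

Next put $W=Q-\langle(I-\varepsilon H)b,e\rangle$. The variables $e_l$ and $e_ke_l$ $(k<l)$ are square integrable by independence. They are pairwise orthogonal, because in a product of two different ones some index occurs exactly once. Using $\sum_kH_{kl}^2=(H^2)_{ll}$ and $|(I-\varepsilon H)b|\le|b|$, we get
$$
\mathbb EW^2=2\sum_{k\ne l}H_{kl}^2\sigma_k^2\sigma_l^2+\sum_l\big((I-\varepsilon H)b\big)_l^2\sigma_l^2
\le2\sigma_*V+\sigma_*|b|^2\le2\sigma_*R. \tag{2}
$$
Since $L\ge|b|^2-2\langle Hb,e\rangle$, we also have
$$
(1-\varepsilon)L-C_\varepsilon
=2Q-2\langle b,e\rangle-\varepsilon(L+V)
\le2W-\varepsilon R\le\frac{W^2}{\varepsilon R}.
$$
(If $R=0$, then $W=0$ almost surely by (2), and we read the ratio as $0$.) Therefore
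$$
(1-\varepsilon)L(\mu)-C_\varepsilon(\mu)\le\sum_{\lambda\in\Lambda}\frac{W(\lambda)^2}{\varepsilon R(\lambda)} .
$$
By (2), each summand has mean at most $2\sigma_*/\varepsilon$. ∎

It remains to see that $\hat\lambda$ nearly minimizes $C_\rho$. By (1),
$$
C_\varepsilon-nJ=|y|^2-|e|^2+2(\tau-\hat\varsigma)t_1+(\varepsilon\varsigma-\rho\hat\varsigma)t_2+\eta,
\qquad|\eta|\le2u_1\tau+\varepsilon u_2\varsigma . \tag{3}
$$
Take $\varepsilon=\rho$, and subtract (3) at $\lambda$ from (3) at $\hat\lambda$. Since $J(\hat\lambda)\le J(\lambda)$, and $t_1,t_2$ take values in $[0,v]$,
$$
C_\rho(\hat\lambda)\le C_\rho(\lambda)+2v|\hat\varsigma-\tau|+\rho v|\hat\varsigma-\varsigma|+4u_1\tau+2\rho u_2\varsigma .
$$
Take expectations, using $\mathbb E\tau=\varsigma\le\sigma_*$. Apply the Lemma to both sides, with $\mu=\hat\lambda$, and divide by $n$. This is Theorem 1. ∎

## 3. Deduction of Theorem A

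Given $(\sigma_l)$, the average $\tau$ has mean $\varsigma$ and variance $n^{-2}\bar\xi^2\sum_l\sigma_l^4\le\sigma_*^2\bar\xi^2/n$. Hence
$$
\mathbb E|\hat\varsigma-\tau|\le\mathbb E|\hat\varsigma-\varsigma|+\sigma_*\bar\xi/\sqrt n ,
$$
and Theorem 1 gives
$$
\begin{aligned}
\mathcal R(\hat S_*)\le\frac1{1-\rho}\Big[&(1+\rho)\min_\lambda\mathcal R(\hat S_\lambda)
+\frac{\sigma_*}n\Big(\frac{2\nu}\rho+4u_1+\frac{2v\bar\xi}{\sqrt n}+2\rho u_2\Big)\\
&+\frac{(2+\rho)v}n\,\mathbb E|\hat\varsigma-\varsigma|\Big].
\end{aligned}
$$
For $\rho<1/3$ we have $1/(1-\rho)\le c:=(1-\rho)/(1-3\rho)$. Also $2\nu/\rho+4u_1+2v\bar\xi/\sqrt n\le\Upsilon$. Each of the three terms is then at most its counterpart in Theorem A, because
$$
c(1+\rho)\le\frac{1+3\rho-2\rho^2}{1-3\rho},\qquad
c\,\sigma_*(\Upsilon+2\rho u_2)\le\Psi,\qquad
c(2+\rho)\le\frac{4(1-\rho^2)}{1-3\rho}.
$$
This proves Theorem A in full. ∎

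## 4. Supplement: Sobolev classes under a finite variance

Theorem 1 still contains $\mathbb E|\hat\varsigma-\varsigma|$, which may decay slowly if the noise has only two moments. Taking $\varepsilon=\rho/2$ in the same proof removes this term.

**Theorem 2.** *Choose $K<\infty$ with $\mathbb E\min(\xi_1^2,K)\ge3/4$, as is always possible by monotone convergence. For $0<\rho<1$,*
$$
\begin{aligned}
\Big(1-\frac\rho2\Big)\mathcal R(\hat S_*)\le{}&(1+\rho)\min_\lambda\mathcal R(\hat S_\lambda)
+\frac{\sigma_*}n\Big(\frac{4\nu}\rho+4u_1+\frac32\rho u_2+\frac{\rho Kv}n\Big)\\
&+\frac{(2+\rho)v}n\,\mathbb E|\hat\varsigma-\tau| .
\end{aligned}\tag{4}
$$
*Suppose also that $S$ is $1$-periodic and absolutely continuous, with $\int_0^1(S')^2\le r$. Let $\hat\varsigma=\sum_{j=m+1}^n\hat\theta_j^2$, with $1\le m\le n$, be the variance estimator of* [1]. *Then*
$$
\mathbb E|\hat\varsigma-\tau|\le\frac r{2m^2}+\frac{(m+1)\sigma_*}n. \tag{5}
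$$

*Proof of (4).* Condition on $(\sigma_l)$ and fix $\lambda$, as before. With $\varepsilon=\rho/2$, the terms of (3) containing $t_1$ and $t_2$ add up to
$$
(\tau-\hat\varsigma)(2t_1+\rho t_2)+\rho(\varsigma/2-\tau)t_2 .
$$
Subtracting as before gives
$$
\begin{aligned}
C_{\rho/2}(\hat\lambda)-C_{\rho/2}(\lambda)\le{}&\rho(\tau-\varsigma/2)\,t_2(\lambda)+\rho v(\varsigma/2-\tau)_+\\
&+(2+\rho)v|\hat\varsigma-\tau|+4u_1\tau+\rho u_2\varsigma .
\end{aligned}
$$
The first term on the right has mean $\frac\rho2\varsigma t_2(\lambda)$, which is at most $\frac\rho2(R(\lambda)+\sigma_*u_2)$ by (1).

For the second term, put $T=n^{-1}\sum_l\sigma_l^2\min(\xi_l^2,K)$. Then $T\le\tau$ and $\mathbb ET\ge3\varsigma/4$. Since $\min(\xi_l^2,K)^2\le K\xi_l^2$, we also have $\operatorname{Var}T\le K\sigma_*\varsigma/n$. Now
$$
\varsigma/2-\tau\le(\mathbb ET-T)-\varsigma/4\le(\mathbb ET-T)^2/\varsigma ,
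$$
so $\mathbb E(\varsigma/2-\tau)_+\le K\sigma_*/n$. The Lemma with $\varepsilon=\rho/2$ gives (4).

*Proof of (5).* Let $P$ be the orthogonal projection onto the span of the vectors $(\phi_j(x_l))_l$ with $m<j\le n$. Then
$$
n(\hat\varsigma-\tau)=|Py|^2-|e|^2=|Pf|^2+2\langle Pf,e\rangle-|(I-P)e|^2 .
$$
Since $I-P$ is a projection of rank $m$,
$$
n\,\mathbb E|\hat\varsigma-\tau|\le|Pf|^2+2\sqrt{\sigma_*}\,|Pf|+m\sigma_*\le2|Pf|^2+(m+1)\sigma_* .
$$
Set $f_0=f_n$. The cyclic quadratic form $\sum_l(f_l-f_{l-1})^2$ is diagonal in the trigonometric basis, with eigenvalues $4\sin^2(\pi\lfloor j/2\rfloor/n)$. For $m<j\le n$ these are at least $4m^2/n^2$, because $\sin x\ge2x/\pi$ on $[0,\pi/2]$. Applying Cauchy–Schwarz on each interval of the grid, we obtain
$$
\frac{4m^2}{n^2}|Pf|^2\le\sum_l(f_l-f_{l-1})^2\le\frac rn .
$$
Thus $|Pf|^2\le nr/(4m^2)$, and (5) follows. ∎

With $m\asymp n^{1/3}$, the bound (5) is $O(n^{-2/3})$. Fix $r$, $\sigma_*$ and the law of $\xi_1$. The remainder in (4) is then at most $n^{-1+o(1)}$ whenever
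$$
\max(\nu,u_1,u_2,1/\rho)\le n^{o(1)}\qquad\text{and}\qquad v\le n^{2/3+o(1)} .
$$
The conditions on $\nu,u_1,u_2,v$ are deterministic, and they are verified for the Pinsker weights in [1, Section 2]. So the remainder rate obtained in [1, Section 3] under four moments holds under two. Since $K$ depends on the noise law, we do not claim this rate uniformly over all laws of variance one.
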